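# Exact magnetic freeze-out of interacting electrons in a δ-doping layer parallel to a quantum well

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic freeze-out in a δ-doping layer parallel to a quantum well (QW) is studied for spin-1/2 electrons in the lowest Landau level, with point donors and a contact repulsion. When the repulsion exceeds an explicit value, the many-body ground state is found exactly for every arrangement of the donors. With $n_d$ the donor density and $B_{thr}=hn_d/e$, it is: 1) a ferromagnetic Mott insulator with zero Hall conductance for $B>B_{thr}$, and 2) a quantum Hall ferromagnet with Hall conductance $e^2/h$ for $B<B_{thr}$. For donors of uniform density, both states have a charge gap bounded below independently of the sample area at every field except $B_{thr}$. In large fields the insulating state remains the exact ground state for any repulsion larger than the spread of the binding energies. The threshold formula gives 33–37 T where 36 T was taken from experiment. The height of the measured Hall step is not reproduced.

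## I. INTRODUCTION

A δ-doping layer supplies a neighbouring QW with a high electron density. After illumination it can also hold electrons of its own, and then it conducts in parallel with the well. This channel is usually analysed with a Drude conductivity [1], which is no longer adequate once the field binds its electrons to the donors.

Van der Burgt *et al.* [2] followed such a structure up to 50 T. They attributed their data to magnetic freeze-out of the δ-layer at low densities, and to a quantized Hall effect in both layers at high densities. Their model reduces the carrier density by a factor $e^{-\epsilon_B/k_BT}$, with $\epsilon_B=b(B-B_{thr})^{1/3}$. The constant $b$ is fitted, $B_{thr}$ is read from the data, and the choice between the two regimes is made separately for each density.

Microscopic results on point centres in a Landau level mostly concern independent electrons. Each centre splits off one state, and the remaining states stay degenerate [3]. Localization has been proved in strong fields [4,5], and the split-off states carry no net Chern number [6]. Peng, Wang and Yang [7] recently added interactions for spinless electrons. They found an insulator at one electron per attractive centre when the interaction is a small perturbation, and left the attractive case with strong interaction open. Zhang [8] treated a Hubbard repulsion on overlapping coherent orbitals in dynamical mean-field theory.

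Exact ferromagnetic ground states are known in other settings. These include flat and nearly flat Hubbard bands [9,10], flat moiré bands [11], and the clean Landau level with contact repulsion [12,13]. We borrow from this work the idea of writing the Hamiltonian as a sum of positive operators, and the type of uniqueness argument.

In this paper we solve an interacting model of freeze-out, so that the threshold and the choice of regime are derived. We obtain:

1. the ground state, its Hall conductance and its localization length for arbitrary donor positions and strengths;
2. a charge gap, uniform in the area, that persists up to the threshold from both sides and needs no Zeeman energy;
3. the same insulating state at weak repulsion, in large fields.

To our knowledge these results are new for interacting electrons. The main difficulty lies in the last two, because the donor orbitals overlap and the excitations may carry arbitrary spin textures.

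The model is defined in Sec. II and its ground state is found in Sec. III. The charge gap is derived in Sec. IV. Section V treats large fields and compares the results with Ref. [2].

## II. DETAILS OF THE MODEL

The δ-layer is a square torus of side $L$ with boundary phases $\theta=(\theta_x,\theta_y)$. Lengths are in units of $\sqrt2\,l$, where $l=\sqrt{\hbar/eB}$, and $z=x+iy$. A flux quantum then occupies the area $\pi$. The lowest Landau level $\mathcal H$ has dimension $N_\phi=L^2/\pi$, and we use the measure $d^2z/\pi$.

Define $K_z\in\mathcal H$ by $\langle K_z,u\rangle=u(z)$. Put $\varrho(z)=\|K_z\|^2$, and let $k_z=K_z/\sqrt{\varrho(z)}$ be the coherent state at $z$. The kernel $\langle K_z,K_w\rangle$ is a sum over periods $p$ of terms of modulus $e^{-|z-w-p|^2/2}$. We take $L$ larger than an absolute constant. Then $\varrho=1+O(e^{-L^2/2})$ lies between 1/2 and 2, and

$$\tfrac12e^{-d^2/2}\le|\langle k_z,k_w\rangle|\le Ce^{-d^2/2},\tag{1}$$

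where $d$ is the distance from $z$ to $w$ on the torus. The upper bound always holds. The lower bound holds when both components of $z-w$ are at most $L/4$ in modulus. Constants $C$ and $c$ never depend on $L$ or $\theta$.

Let $c^\dagger_\sigma(u)$ create an electron in the orbital $u$, and let $b^\dagger(u)=c^\dagger_\uparrow(u)c^\dagger_\downarrow(u)$. For a normalized $u$,

$$D(u)=b^\dagger(u)b(u),\qquad Z(u)=b(u)b^\dagger(u)$$

project on the states in which $u$ is doubly occupied and empty, respectively. The occupation of $u$ is $n(u)=1+D(u)-Z(u)$.

There are $N_d$ donors at distinct points $z_i$, with binding energies $0<\lambda_-\le\lambda_i\le\lambda_+$. We write $k_i$, $n_i$, $D_i$, $Z_i$ for the quantities at $z_i$, and $d_{ij}$ for the distances. The smallest distance in the periodically continued donor set is called $r$. The Hamiltonian is

$$H=-\sum_i\lambda_in_i+U\hat V,\qquad \hat V=2\int\varrho(z)^2D(k_z)\,\frac{d^2z}{\pi}.\tag{2}$$

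The first term is the projected potential of the point donors. The second is the projected contact repulsion, normalized so that a doubly occupied coherent state costs $U$ in the plane.

As in Ref. [2], the two layers share a chemical potential $\mu$ and their conductivities add. We consider fields at which the QW is on its $\nu=2$ plateau, so that it contributes $2e^2/h$ to $\sigma_{xy}$.

Two properties of $\hat V$ will be needed. First, for any state $\Psi$ and point $w$, we have $\varrho(z)^2\langle D(k_z)\rangle=e^{-2|z-w|^2}\|F(z)\|^2$ with $F$ holomorphic and vector valued. This is because $b(K_z)\Psi$ has the $z$ dependence of a product of two lowest-level functions. Since $\|F\|^2$ is subharmonic,

$$\varrho(w)^2(1-e^{-2a^2})\,D(k_w)\le2\int_{|z-w|<a}\varrho(z)^2D(k_z)\,\frac{d^2z}{\pi}.\tag{3}$$

The discs of radius $r/2$ around the donors are disjoint, so

$$\sum_iD_i\le\chi\hat V,\qquad\chi=\big[\varrho_{\min}^2(1-e^{-r^2/2})\big]^{-1}.\tag{4}$$

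Let $U_c$ be the smallest constant for which $\sum_i\lambda_iD_i\le U_c\hat V$ at all $\theta$. Then $U_c\le\chi\lambda_+$. For well separated donors, $U>U_c$ means that a donor cannot bind a second electron.

Second, the completeness relation $\int|K_z\rangle\langle K_z|\,d^2z/\pi=1$ gives, for the total electron number $\hat N$,

$$\hat N-N_\phi=\int\varrho(z)\,[D(k_z)-Z(k_z)]\,\frac{d^2z}{\pi}\le\hat V.\tag{5}$$

## III. THE GROUND STATE

### A. Energy and threshold field

Let $Q$ project on the span of the donor orbitals $k_i$, and let $Q'$ project on its complement in $\mathcal H$. The range of $Q'$ consists of the functions that vanish at all donors. These are the sections of a line bundle of degree $N_\phi-N_d$. We exclude the single case $N_d=N_\phi$. By the Riemann–Roch theorem the rank of $Q$ is then

$$M=\min(N_d,N_\phi)\tag{6}$$

for every arrangement and every $\theta$. Let $\Phi$ be the Slater determinant that fills the range of $Q$ with spin-up electrons.

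*For $U>U_c$, the lowest eigenvalue of $H$ over all electron numbers is $E_0=-\sum_i\lambda_i$. It is not attained with fewer than $M$ electrons. With $M$ electrons, the ground states are exactly the spin-$M/2$ multiplet of $\Phi$.*

To find the energy we use $1-n_i=Z_i-D_i$ and the definition of $U_c$:

$$H-E_0\ge\sum_i\lambda_iZ_i+(U-U_c)\hat V\ge0.\tag{7}$$

In $\Phi$ every $n_i$ equals 1 and $\hat V\Phi=0$. Hence $H\Phi=E_0\Phi$, however strongly the orbitals overlap.

The ratio $N_d/N_\phi$ equals $B_{thr}/B$, with

$$B_{thr}=hn_d/e.\tag{8}$$

For $B>B_{thr}$ the state $\Phi$ contains one electron per donor. For $B<B_{thr}$ it is the full spin-up Landau level.

The threshold is also visible at fixed neutrality, $N=N_d$. Above $B_{thr}$ the ground-state energy is exactly $E_0$. Below it, Eqs. (5) and (7) show that the energy per donor exceeds $E_0/N_d$ by at least $(U-U_c)(1-B/B_{thr})$.

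### B. Uniqueness

Introduce the operators

$$X(u,v)=\sum_\sigma c^\dagger_\sigma(u)c_\sigma(v)-\langle v,u\rangle .$$

They satisfy $X(u,v)^\dagger=X(v,u)$. For normalized orbitals $\|X(u,v)\|\le2$, since $X(u,v)=c^\dagger_\uparrow(u)c_\uparrow(v)-c_\downarrow(v)c^\dagger_\downarrow(u)$. The anticommutation relations give

$$[b(v),b^\dagger(u)]=-\langle v,u\rangle X(u,v),\tag{9}$$

$$[X(u,v),X(u',v')]=\langle v,u'\rangle X(u,v')-\langle v',u\rangle X(u',v).\tag{10}$$

For a normalized state $\Psi$ and normalized orbitals, Eq. (9) implies

$$|\langle v,u\rangle|\,\|X(u,v)\Psi\|\le\langle Z(u)\rangle^{1/2}+\langle D(v)\rangle^{1/2}.\tag{11}$$

Suppose that $\Psi$ has energy $E_0$. By Eq. (7), $Z_i\Psi=0$ for all $i$ and $D(k_z)\Psi=0$ for all $z$. The overlap $\langle k_z,k_i\rangle$ has only finitely many zeros. Equation (11) and continuity therefore give $X(k_i,k_z)\Psi=0$ for all $z$. By linearity, $X(u,v)\Psi=0$ for all $u$ in the range of $Q$ and all $v$.

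Take an orthonormal basis $\varphi_a$ of that range. The condition $X(\varphi_a,\varphi_a)\Psi=0$ says that each $\varphi_a$ is singly occupied, so $N\ge M$. On singly occupied states, $X(\varphi_a,\varphi_b)$ with $a\ne b$ annihilates precisely those in which the two spins form a triplet. Thus all $M$ spins are parallel, which completes the proof. Any Zeeman energy selects $\Phi$ from the multiplet.

### C. Hall conductance and localization length

In the sector $N=M$, $S_z=M/2$, the ground state $\Phi(\theta)$ is nondegenerate for every $\theta$. Its Hall conductance averaged over $\theta$ is $e^2/h$ times its Chern number [14]. We show that, for every arrangement,

$$\sigma_{xy}^{\delta}=\begin{cases}0,&B>B_{thr},\\ e^2/h,&B<B_{thr}.\end{cases}\tag{12}$$

The second line is the Chern number of a full Landau level. For the first, Eq. (6) shows that $k_1(\theta)\wedge\dots\wedge k_{N_d}(\theta)$ never vanishes. It is also smooth and strictly periodic in $\theta$. It is therefore a global section of the ground-state bundle, and the Chern number is zero, as for independent electrons [6,7].

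Now represent $\theta$ by a uniform wave vector $\mathbf q$, in physical units. This changes the Berry connection only by a periodic term. For a family of projectors $A(\mathbf q)$, define the Hilbert–Schmidt sum

$$t(A)=\sum_{\alpha=x,y}\|(1-A)(\partial_\alpha A)A\|_2^2,\qquad\partial_\alpha=\partial/\partial q_\alpha .$$

The many-body localization length [15] is given by $\xi^2=\overline{t(Q)}/2M$, where the bar is the average over $\mathbf q$.

Transitions to the next Landau level contribute $l^2$ per state to $t$. Transitions between $Q$ and $Q'$ contribute the same amount $S$ to $t(Q)$ and to $t(Q')$. For $B>B_{thr}$ this gives

$$t(Q)=l^2N_d+S,\qquad t(Q')=l^2(N_\phi-N_d)+S.$$

The range of $Q'$ has constant dimension and is defined by equations holomorphic in a complex combination of $q_x$ and $q_y$. For such a family $t$ equals the Berry curvature [16]. Its Chern number is $1-0=1$, and the zone has area $2\pi/l^2N_\phi$. Hence $\overline{t(Q')}=l^2N_\phi$, so that $\overline S=l^2N_d$. For $B<B_{thr}$ there is no term $S$. We obtain

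$$\xi=l\quad(B>B_{thr}),\qquad\xi=l/\sqrt2\quad(B<B_{thr}).\tag{13}$$

On the insulating side $\xi$ has the value of an isolated donor, all the way down to the threshold.

## IV. MAGNETIC FIELDS AROUND THE THRESHOLD

### A. The charge gap

Assume in this section that $U>U_c$, that every point lies within a distance $R$ of a donor, and that $L\ge12R$. Let $\Gamma_{ij}=\langle k_i,k_j\rangle$, and let $\gamma\le1$ be a positive lower bound on the nonzero eigenvalues of $\Gamma$. Write $\hat N_Q$ and $\hat N_{Q'}$ for the numbers of electrons in the two subspaces.

*There is a constant $c>0$, depending only on $r$ and $R$, such that*

$$H-E_0\ge\Delta\,(M-\hat N_Q),\qquad\Delta=c\,g\,\gamma^9,\qquad g=\lambda_-\min\Big(1,\frac{U-U_c}{U_c}\Big).\tag{14}$$

Removing $k$ electrons therefore costs at least $k\Delta$, whatever the spin texture. The exponent 9 is not optimized.

Put $\hat W=\sum_i(n_i-1)^2=\sum_i(Z_i+D_i)$. By Eq. (7), $H-E_0\ge g\hat W$. It is thus enough to prove

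$$|\langle\hat N_Q-M\rangle|\le C\gamma^{-9}\langle\hat W\rangle\tag{15}$$

for every normalized $\Psi$. Write

$$X_{ij}=X(k_i,k_j),\qquad x_{ij}=\|X_{ij}\Psi\|,\qquad\varepsilon_i=x_{ii}.$$

Then $\sum_i\varepsilon_i^2=\langle\hat W\rangle$. If $\Gamma^+$ is the pseudo-inverse of $\Gamma$, we have $Q=\sum_{ij}\Gamma^+_{ij}|k_i\rangle\langle k_j|$, and so

$$\hat N_Q-M=\sum_{ij}\Gamma^+_{ij}X_{ij}.\tag{16}$$

We estimate this sum in four steps.

**1. Reduction to a quadratic expression.** Equation (10) gives $X_{ij}=[X_{ii},X_{ij}]+\Gamma_{ji}X_{ii}$. The eigenvalues of $X_{ii}$ are $0$ and $\pm1$, so $|\langle X_{ii}\rangle|\le\varepsilon_i^2$. It follows that

$$|\langle X_{ij}\rangle|\le\varepsilon_i\,(x_{ij}+x_{ji}+\varepsilon_i).\tag{17}$$

**2. Distant donors.** Equation (11) gives $|\Gamma_{ij}|x_{ij}\le\varepsilon_i+\varepsilon_j$. With Eq. (1), this yields $x_{ij}\le C(\varepsilon_i+\varepsilon_j)$ for $d_{ij}\le3R$. At larger distances we pass through a third donor $p$. Equation (10) gives $X_{ij}=[X_{ip},X_{pj}]+\Gamma_{ji}X_{pp}$, and hence

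$$x_{ij}\le2x_{ip}+2x_{pj}+\varepsilon_p.\tag{18}$$

Work in the periodically continued set, and choose $p$ within $R$ of the midpoint of a shortest segment from $i$ to $j$. For each of the two new pairs, $d-2R$ is at most half its previous value. After $n\le1+\log_2(d_{ij}/R)$ bisections, all pairs are within $3R$.

Each bisection multiplies the bound by at most 5. All donors used lie within $nR\le d_{ij}$ of the original segment. Since $5<2^3$,

$$x_{ij},\,x_{ji}\le C(1+d_{ij})^3\max\{\varepsilon_p:\ d_{ip}\le2d_{ij}\}.\tag{19}$$

**3. Decay of $\Gamma^+$.** We use the Combes–Thomas argument [17]. Write

$$\Gamma^+=\frac1{2\pi i}\oint\zeta^{-1}(\zeta-\Gamma)^{-1}d\zeta$$

on a rectangle that surrounds $[\gamma,\|\Gamma\|]$ at distance $\gamma/2$. Its length is bounded, because $\|\Gamma\|\le C$.

Fix $j$ and conjugate $\Gamma$ by the diagonal matrix with entries $e^{md_{ij}}$, where $m\le1$. By Eq. (1) and the Schur test, this changes $\Gamma$ by at most $Cm$ in norm. Choose $m=c\gamma$ so that the change is at most $\gamma/4$. On the contour the conjugated resolvent is then bounded by $4/\gamma$, and $|\zeta|\ge\gamma/2$. Therefore

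$$|\Gamma^+_{ij}|\le C\gamma^{-2}e^{-md_{ij}}.\tag{20}$$

**4. Summation.** Equations (16), (17), (19) and (20) give

$$|\langle\hat N_Q-M\rangle|\le C\gamma^{-2}\sum_p\varepsilon_p^2\sum_{i,j:\,d_{ip}\le2d_{ij}}(1+d_{ij})^3e^{-md_{ij}}.$$

In the inner sum, $e^{-md_{ij}}\le e^{-md_{ip}/4}e^{-md_{ij}/2}$. The sum over $j$ is at most $Cm^{-5}$, and the remaining sum over $i$ is at most $Cm^{-2}$. This proves Eq. (15), and with it Eq. (14).

For $-\Delta<\mu<0$ it follows that

$$H-E_0-\mu(\hat N-M)\ge\Big(1-\frac{|\mu|}{\Delta}\Big)(H-E_0)+|\mu|\hat N_{Q'}.\tag{21}$$

Throughout this interval the multiplet of $\Phi$ is the entire ground space of $H-\mu\hat N$. The layer is thus incompressible.

The current operator conserves spin, so the optical response of $\Phi$ is that of independent spin-up electrons. Transitions from $Q$ to $Q'$ cost at least $\lambda_-\gamma$. Consequently $\sigma_{xx}^\delta=0$ at zero temperature.

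### B. Field dependence of the gap

It remains to bound $\gamma$. We use the theorem of Seip and Wallstén [18]. For a set in the plane with a positive minimum separation, it states that:

- the Gram matrix of the coherent states is bounded below if and only if the upper Beurling density is less than $1/\pi$;
- the operator $\sum_i|k_i\rangle\langle k_i|$ is bounded below if and only if the lower Beurling density exceeds $1/\pi$.

Fix $r$, a radius $a$ and $0<s<1$. Suppose that every disc of radius $a$ contains at most $(1-s)a^2$ donors, or else that every such disc contains at least $(1+s)a^2$. Then the relevant planar lower bound is uniform over all such sets.

To see this, suppose that a sequence of these sets had lower bounds tending to zero. From each set cut a large disc on which a nearly minimizing vector is concentrated, and place the discs far apart. In the second case, fill the space between them with a dense lattice. The resulting separated set has its Beurling density on the same side of $1/\pi$, but its lower bound is zero. This contradicts the theorem.

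The torus operators are the Bloch components of the planar ones, apart from the factors $\varrho$. Thus $\gamma$, and with it $\Delta$, is bounded below independently of $L$, $\theta$ and the arrangement. This covers every $B\ne B_{thr}$ for donors of uniform density. An example is any separated set obtained from a lattice by bounded displacements.

For $B>B_{thr}$ there is also an upper bound. Adding a spin-up electron in $Q'$ costs nothing. Removing one from $Q$ can be done at a cost of at most $\lambda_+$ times the smallest eigenvalue of $\Gamma$. This eigenvalue vanishes at least linearly at the critical density, as is known for Gabor systems [19]. A short proof for our case follows.

The planar Gram matrix at field $\beta B$ is

$$\Gamma^{(\beta)}_{ij}=\exp\big[\beta(\bar z_iz_j-|z_i|^2/2-|z_j|^2/2)\big].$$

Let $\gamma_\infty$ be the bottom of the spectrum of $\Gamma^{(1)}$. Multiply $\Gamma^{(1)}$ entrywise by the complex conjugate of $\Gamma^{(1-\beta)}$, which is positive and has unit diagonal. By Schur's product theorem the result is still at least $\gamma_\infty$. Its entries are $\Gamma^{(\beta)}_{ij}e^{-(1-\beta)|z_i-z_j|^2}$, so for $\beta\ge1/4$ it differs from $\Gamma^{(\beta)}$ by at most $C(1-\beta)$ in norm.

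For $\beta<B_{thr}/B$, the spectrum of $\Gamma^{(\beta)}$ reaches zero [18]. Hence $\gamma_\infty\le C(1-B_{thr}/B)$ for $B\le2B_{thr}$. At larger fields the same bound follows from $\gamma_\infty\le1$. With $E(N)$ the ground-state energy of $N$ electrons,

$$\min_\theta\,[E(M+1)+E(M-1)-2E(M)]\le C\lambda_+(1-B_{thr}/B).\tag{22}$$

In this model the gap therefore cannot open as fast as $(B-B_{thr})^{1/3}$.

### C. Finite temperature

Add a Zeeman term $\Delta_Z\hat N_\downarrow$ with $\Delta_Z>0$, and take $-\Delta<\mu<0$. In a basis adapted to $Q$, let $\hat N_{ex}$ count the spin-orbitals whose occupation differs from that in $\Phi$. By Eq. (14),

$$\hat N_{ex}\le(H-E_0)/\Delta+\hat N_{Q'}+2\hat N_\downarrow .$$

By Eq. (21), the grand-canonical energy above the ground state is then at least $\epsilon\hat N_{ex}$, where

$$\epsilon=\min(\Delta-|\mu|,\ |\mu|,\ \Delta_Z/2).$$

Let $f=\langle\hat N_{ex}\rangle/2N_\phi$ in thermal equilibrium. By subadditivity and concavity, the entropy is at most $2N_\phi k_Bf(1-\ln f)$. The grand potential cannot exceed its value in the ground state, so $\epsilon f\le k_BTf(1-\ln f)$. Thus

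$$f\le\exp(1-\epsilon/k_BT).\tag{23}$$

This is a derived counterpart, in the form of an upper bound, of the activation law assumed in Ref. [2].

## V. LARGE MAGNETIC FIELDS

### A. Theory

For Coulomb forces in the lowest Landau level, the ratio of the pair energy to the donor binding energy is $1/\sqrt2$. This is below $U_c/\lambda_+$, so we now drop the condition $U>U_c$. We also drop the condition involving $R$.

*Suppose that*

$$-\lambda_-<\mu<\min(0,\,U-\lambda_+).\tag{24}$$

*There is an $r_0$, depending only on the ratios of $\lambda_\pm$, $U$ and $\mu$, with the following property. For every arrangement with $r\ge r_0$, the ground states of $H-\mu\hat N$ are exactly the multiplet of $\Phi$, with $N=N_d$.*

For fixed donors $r$ grows as $\sqrt B$, so this is a statement about large fields. The interval (24) is nonempty whenever $U>\lambda_+-\lambda_-$. It cannot be enlarged, since it is the stability interval of isolated, singly occupied donors.

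For large $r$ the matrix $A=1-\Gamma$ has small norm, and $M=N_d$. By Eq. (16),

$$\hat T\equiv\hat N_Q-\sum_in_i=\sum_{n\ge1}\sum_{ij}(A^n)_{ij}X_{ij}.\tag{25}$$

We show that $\hat T$ is small compared with $\hat W+\hat V$. The bound $x_{ij}\le(\varepsilon_i+\varepsilon_j)/|\Gamma_{ij}|$ is too weak for this purpose. It can be improved by using the repulsion halfway between the donors.

Let $z$ be the midpoint of a shortest segment from $z_i$ to $z_j$, and put $\delta_{ij}=\langle D(k_z)\rangle^{1/2}$. Equation (10) gives

$$\langle k_z,k_j\rangle X_{ij}=[X(k_i,k_z),X_{jj}]+\Gamma_{ji}X(k_j,k_z).$$

By Eq. (1), both $|\langle k_z,k_i\rangle|$ and $|\langle k_z,k_j\rangle|$ are at least $\tfrac12e^{-d_{ij}^2/8}$. Applying Eq. (11) to $X(k_i,k_z)$ and $X(k_j,k_z)$, and then exchanging $i$ and $j$, we find

$$x_{ij},\,x_{ji}\le Ce^{d_{ij}^2/4}(\varepsilon_i+\varepsilon_j+\delta_{ij}).\tag{26}$$

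This grows only as the square root of the inverse Gaussian overlap.

Put $w_{ij}=Ce^{-d_{ij}^2/4}$ for $i\ne j$, and $w_{ii}=0$. For a suitable $C$,

$$|A_{ij}|\le w_{ij},\qquad|A_{ij}|\max(x_{ij},x_{ji})\le w_{ij}(\varepsilon_i+\varepsilon_j+\delta_{ij}).$$

With $\eta=Ce^{-r^2/8}$ and $r\ge4$, we also have

$$\sum_jw_{ij}\le\eta,\qquad\sum_{ij}w_{ij}\delta_{ij}^2\le\eta\langle\hat V\rangle.\tag{27}$$

The first bound follows from the separation of the donors. For the second, apply Eq. (3) with $a=1$ at each midpoint. Fix a point $w$ and a donor $i$. Only boundedly many $j$ put the midpoint within distance 1 of $w$, and for these $d_{ij}\ge\max(r,\,2d(w,z_i)-2)$. The sum of the corresponding weights over $i$ is at most $Ce^{-r^2/8}$, as required.

Now expand $A^n$ into paths $i_0,\dots,i_n$. Induction on Eq. (18) gives

$$x_{i_0i_n}\le3^n\sum_{a=1}^n(x_{i_{a-1}i_a}+\varepsilon_{i_a}),$$

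and the same bound holds along the reversed path. By Eq. (17), the contribution of one path to $|\langle\hat T\rangle|$ is at most

$$C\,3^n\,w_{i_0i_1}\cdots w_{i_{n-1}i_n}\;\varepsilon_{i_0}\sum_{a=1}^n(\varepsilon_{i_{a-1}}+\varepsilon_{i_a}+\delta_{i_{a-1}i_a}).$$

Bound each product of two factors $\varepsilon$ or $\delta$ by the sum of their squares, and use Eq. (27). The paths of length $n$ then contribute at most $Cn(3\eta)^n\langle\hat W+\hat V\rangle$. For $\eta<1/6$, summing over $n$ gives

$$\pm\hat T\le C\eta\,(\hat W+\hat V).\tag{28}$$

Finally, we have the identity

$$H-E_0-\mu(\hat N-N_d)=\sum_i(\lambda_i-|\mu|)(Z_i-D_i)+U\hat V+|\mu|(\hat N_{Q'}+\hat T).$$

By Eqs. (4) and (28), its right-hand side is at least

$$(\lambda_--|\mu|-C\eta|\mu|)\sum_iZ_i+\big[U-(\lambda_+-|\mu|)\chi-C\eta|\mu|(1+\chi)\big]\hat V+|\mu|\hat N_{Q'}.$$

As $r\to\infty$, $\eta\to0$ and $\chi\to1$. Under condition (24), all three coefficients are then positive. The state $\Phi$ has zero energy. Every zero-energy state is annihilated by all $Z_i$, by $\hat V$ and by $\hat N_{Q'}$, so by Sec. III B it belongs to the multiplet of $\Phi$. This proves the statement, and Eqs. (12) and (13) apply to this state as well.

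### B. Comparison with experiment

With the QW included, the model gives $\rho_{xx}=0$ in both phases. The Hall resistance is $h/2e^2$ in the frozen-out phase and $h/3e^2$ in the quantum Hall phase.

In the frozen-out phase the electron density $n_\delta$ of the δ-layer equals $n_d$. Equation (8) can therefore be evaluated from the densities in Ref. [2] without a further parameter.

**TABLE I.** Threshold fields from Eq. (8), and the behaviour reported in Ref. [2]. The range in the second row spans their low-field and high-field fits.

| $n_\delta$ ($10^{16}\,\mathrm m^{-2}$) | $hn_\delta/e$ (T) | Reported behaviour |
|---|---|---|
| 0.7 | 29 | frozen out above 30 T at 4.2 K |
| 0.8–0.9 | 33–37 | threshold at 36 T |
| 1.65 | 68 | no freeze-out up to 50 T |

The agreement is only indicative, for three reasons.

1. The measured step at 36 T starts from $h/4e^2$, whereas the model gives $h/3e^2$.
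2. At the lowest density and 1.4 K, freeze-out was inferred already at small fields.
3. The real layer contains many more Si atoms than electrons. Its Coulomb forces and Landau-level mixing are also absent from Eq. (2).

We have not fitted the measured curves.

## VI. CONCLUSION

We have derived magnetic freeze-out from an interacting Hamiltonian with arbitrarily placed donors. For $U>U_c$ the ground state is known exactly on both sides of $B_{thr}=hn_d/e$. There it changes from a quantum Hall ferromagnet to a Mott insulator, and the Hall conductance of the δ-layer drops from $e^2/h$ to zero. For donors of uniform density, the charge gap is bounded below independently of the area at every other field. On the insulating side it vanishes at least linearly at the threshold.

For weaker repulsion, the insulating state is proved to be the ground state in large fields, but the threshold is not determined. Compensated layers and long-range Coulomb forces are not treated. Neither is the range of fields near $B_{thr}$ in which a fixed chemical potential lies outside the gap.

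## REFERENCES

[1] M. Grayson and F. Fischer, J. Appl. Phys. **98**, 013709 (2005).

[2] M. van der Burgt, V. C. Karavolas, F. M. Peeters, J. Singleton, R. J. Nicholas, F. Herlach, J. J. Harris, M. Van Hove, and G. Borghs, Phys. Rev. B **52**, 12218 (1995).

[3] E. Brézin, D. J. Gross, and C. Itzykson, Nucl. Phys. B **235**, 24 (1984).

[4] T. C. Dorlas, N. Macris, and J. V. Pulé, Commun. Math. Phys. **204**, 367 (1999).

[5] J. V. Pulé and M. Scrowston, arXiv:math-ph/9904031.

[6] M. Ippoliti, S. D. Geraedts, and R. N. Bhatt, Phys. Rev. B **97**, 014205 (2018); A. Krishna, M. Ippoliti, and R. N. Bhatt, arXiv:1905.11308.

[7] B. Peng, Y. Wang, and B. Yang, arXiv:2601.10717.

[8] Y.-H. Zhang, arXiv:2611.31242.

[9] A. Mielke, Phys. Lett. A **174**, 443 (1993); A. Mielke and H. Tasaki, Commun. Math. Phys. **158**, 341 (1993).

[10] H. Tasaki, Phys. Rev. Lett. **75**, 4678 (1995).

[11] J. Kang and O. Vafek, Phys. Rev. Lett. **122**, 246401 (2019).

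[12] A. H. MacDonald, H. A. Fertig, and L. Brey, Phys. Rev. Lett. **76**, 2153 (1996).

[13] Q. Gao and E. Khalaf, arXiv:2605.05292.

[14] Q. Niu, D. J. Thouless, and Y.-S. Wu, Phys. Rev. B **31**, 3372 (1985).

[15] I. Souza, T. Wilkens, and R. M. Martin, Phys. Rev. B **62**, 1666 (2000).

[16] T. Ozawa and B. Mera, Phys. Rev. B **104**, 045103 (2021).

[17] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[18] K. Seip, J. Reine Angew. Math. **429**, 91 (1992); K. Seip and R. Wallstén, *ibid.* **429**, 107 (1992).

[19] A. Borichev, K. Gröchenig, and Yu. Lyubarskii, arXiv:0909.4937; K. Gröchenig, J. L. Romero, and M. Speckbacher, arXiv:2207.08669.
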